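\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\ft}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Erd\H{o}s--Tur\'an--Koksma and LeVeque inequalities]{The Sharp Erd\H{o}s--Tur\'an--Koksma and LeVeque Inequalities in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well the moduli of the Fourier coefficients of a measure on the $d$-dimensional torus control its discrepancy. For $d=1$, Ruzsa showed that the Erd\H{o}s--Tur\'an inequality is best possible. We show that for every $d\geq 2$ the Erd\H{o}s--Tur\'an--Koksma inequality can be wrong by a power, and we find the inequality that replaces it. We deduce the sharp form of LeVeque's inequality in every dimension: diaphony $\ep$ forces discrepancy $O(\ep^{2/3}\log^{2(d-1)/3}(1/\ep))$, and this order is attained. The exponent known before was $2/(d+2)$. As an application, under GRH we lower the exponent in the error term of the joint Sato--Tate law for two elliptic curves from $5/6$ to $3/4$.
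\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/\Z^d$, $e(x)=e^{2\pi i x}$, and $r(h)=\prod_{j}\max(1,|h_j|)$ for $h\in\Z^d$. A box $B\subset\T^d$ is a product of $d$ arcs, each with or without its endpoints. The Fourier coefficients and the discrepancy of a Borel probability measure $\mu$ are
\[
\ft\mu(h)=\int_{\T^d} e(-h\cdot x)\,d\mu(x),\qquad D(\mu)=\sup_B\big|\mu(B)-|B|\big|.
\]
The standard link between the two is the inequality of Erd\H{o}s and Tur\'an \cite{ET}, Koksma \cite{Ko} and Sz\"usz \cite{Sz}: for all $H\geq1$,
\begin{equation}\label{ETK}
D(\mu)\ll \frac1H+\sum_{0<\|h\|_\infty\leq H}\frac{|\ft\mu(h)|}{r(h)}.
\end{equation}
Implied constants depend only on $d$ unless we say otherwise. In practice \eqref{ETK} is combined with upper bounds for exponential sums, so one would like to know whether it makes full use of such bounds.

\begin{question}\label{q1}
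Given an even function $\alpha:\Z^d\setminus\{0\}\to[0,\infty)$, how large is
\[
\Delta(\alpha)=\sup\big\{D(\mu):\ |\ft\mu(h)|\leq\alpha(h)\text{ for all }h\neq0\big\}?
\]
Does \eqref{ETK}, with the best choice of $H$, give its order of magnitude?
\end{question}

When $d=1$ the answer is yes, by a theorem of Ruzsa \cite{Ru}. A companion problem arises when the coefficients are controlled in mean square, through Zinterhof's diaphony \cite{Zi}
\[
F(\mu)=\bigg(\sum_{h\neq0}\frac{|\ft\mu(h)|^2}{r(h)^2}\bigg)^{1/2}.
\]
Up to constants this is the $L^2$ discrepancy with respect to all boxes of the torus; see \cite{Lev}.

\begin{question}\label{q2}
How large can $D(\mu)$ be if $F(\mu)\leq\ep$?
\end{question}

LeVeque \cite{LeV} proved that $D\ll F^{2/3}$ when $d=1$, and this exponent is optimal. In higher dimensions the known result is Stegbuchner's inequality $D\ll F^{2/(d+2)}$ \cite{St}; see also \cite{DT}. To our knowledge, neither question has been answered for any $d\geq2$.

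Put $\ell(t)=\log(2+1/t)$. Our main theorem says that the cube of frequencies in \eqref{ETK} can be cut down to a hyperbolic cross at only a logarithmic cost, and that the exponent in Question \ref{q2} does not depend on the dimension.

\begin{theorem}\label{main}
For every $d\geq 1$ the following hold.
\begin{enumerate}[$(i)$]
\item For every probability measure $\mu$ on $\T^d$ and every $H\geq2$,
\begin{equation}\label{hyp}
D(\mu)\ll\frac{(\log H)^{d-1}}{H}+\sum_{h\neq0,\ r(h)\leq H}\frac{|\ft\mu(h)|}{r(h)}.
\end{equation}
\item For $0<\ep\leq1$,
\[
\sup\{D(\mu):F(\mu)\leq\ep\}\asymp\ep^{2/3}\,\ell(\ep)^{2(d-1)/3}.
\]
The same is true if $\mu$ is restricted to uniform measures on finite sets.
\end{enumerate}
\end{theorem}

Part $(ii)$ settles Question \ref{q2}. The answer to the second half of Question \ref{q1} is no for every $d\geq2$. For instance, if $\alpha(h)=\eta\, r(h)$ with $\eta$ small, then \eqref{ETK} gives $\eta^{1/(d+1)}$, while we show that $\Delta(\alpha)\asymp\eta^{1/2}\ell(\eta)^{d-1}$. Theorem \ref{sharp} below finds the order of $\Delta(\alpha)$ for all monotone or dyadically regular $\alpha$, and finds it within a logarithmic factor for every $\alpha$.

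Much work on \eqref{ETK} concerns its constants, using Selberg's extremal functions and their products \cite{BMV,Co,RT}, or its extension to other families of sets \cite{CGT}. In these results the frequencies fill an interval, a box or a ball. The closest earlier result that we know is due to Bykovskii \cite{By}. For lattice point sets he bounded the discrepancy by the sum of $1/r(h)$ over the relative minima of the dual lattice, which implies \eqref{hyp} for lattices whose dual avoids the hyperbolic cross. Theorem \ref{ineq} can be read as a version of his bound for arbitrary measures. The dyadic decompositions that we use are standard in hyperbolic cross approximation \cite{DTU,Te}, where approximation of Bernoulli kernels in $L^1$ is a classical topic. What we need here is one-sided approximation, with control of each coefficient.

\section{Main Results}

A finite nonempty set $\Gamma\subset\Z^d$ is \emph{solid} if $h\in\Gamma$ and $|h'_j|\leq|h_j|$ for all $j$ imply $h'\in\Gamma$. We put
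\[
T(\Gamma)=\sum_{h\notin\Gamma}\frac1{r(h)^2}.
\]
We first solve, up to constants, the problem of one-sided approximation of boxes for every solid spectrum.

\begin{theorem}\label{onesided}
Let $\Gamma$ be solid.
\begin{enumerate}[$(i)$]
\item For every box $B$ there are real trigonometric polynomials $P^-\leq\one_B\leq P^+$ with spectrum in $\Gamma$ such that
\[
\int_{\T^d}(P^+-P^-)\,dx\ll T(\Gamma)\qquad\text{and}\qquad|\ft{P^\pm}(h)|\ll\frac1{r(h)}\quad(h\in\Z^d).
\]
\item If $B=[0,\frac12]^d$, then every majorant or minorant $P$ of $\one_B$ with spectrum in $\Gamma$ satisfies $\|P-\one_B\|_1\gg T(\Gamma)$.
\end{enumerate}
\end{theorem}

Let $\rho(0)=\{0\}$ and $\rho(k)=\{h\in\Z:2^{k-1}\leq|h|<2^k\}$ for $k\geq1$. For $s\in\N^d$ write $|s|=s_1+\dots+s_d$ and $\rho(s)=\rho(s_1)\times\dots\times\rho(s_d)$. These \emph{blocks} partition $\Z^d$. For a function $\alpha\geq0$ on $\Z^d\setminus\{0\}$ define
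\begin{equation}\label{U}
A_s=\sum_{h\in\rho(s)}\alpha(h)\quad(s\neq0),\qquad U(\alpha)=\sum_{s\neq0}2^{-|s|}\min(1,A_s).
\end{equation}
With the applications in mind we allow a second measure $\nu$ in place of Lebesgue measure, and write $D(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$.

\begin{theorem}\label{ineq}
Let $\mu$ and $\nu$ be probability measures on $\T^d$, suppose that $\nu$ has a density bounded by $K$, and let $\alpha=|\ft\mu-\ft\nu|$. Then for every solid $\Gamma$,
\begin{equation}\label{solidineq}
D(\mu,\nu)\ll K\,T(\Gamma)+\sum_{h\in\Gamma\setminus\{0\}}\frac{\alpha(h)}{r(h)}.
\end{equation}
Moreover,
\begin{equation}\label{Uineq}
D(\mu,\nu)\ll K\,U(\alpha).
\end{equation}
\end{theorem}

Taking $\Gamma$ to be a cube in \eqref{solidineq} recovers \eqref{ETK}. The form \eqref{Uineq} has no parameter to optimize, and the next theorem shows that it is the right one. Call $\alpha$ \emph{monotone} if $\alpha(h)\leq\alpha(h')$ whenever $|h_j|\leq|h'_j|$ for all $j$. Call it \emph{$\kappa$-regular} if $\max_{\rho(s)}\alpha\leq\kappa\min_{\rho(s)}\alpha$ for all $s\neq0$.

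\begin{theorem}\label{sharp}
Let $\alpha$ be as in Question \ref{q1} and not identically zero.
\begin{enumerate}[$(i)$]
\item If $\alpha$ is monotone, then $\Delta(\alpha)\asymp U(\alpha)$. If $\alpha$ is $\kappa$-regular, then $\kappa^{-1}U(\alpha)\ll\Delta(\alpha)\ll U(\alpha)$.
\item In all cases, $\Delta(\alpha)\ll U(\alpha)\ll\Delta(\alpha)\,\ell(\Delta(\alpha))^{d-1}$.
\item The logarithmic factor in $(ii)$ cannot be reduced: for every $n\geq1$ there is an $\alpha$ with $\Delta(\alpha)\leq3^{-n}$ and $U(\alpha)\gg n^{d-1}3^{-n}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[$(1)$]
\item For $d=1$, part $(ii)$ is Ruzsa's theorem in dyadic form.
\item Averaging $\alpha$ over each block gives a $1$-regular function with the same sums $A_s$. So by $(i)$, $U$ is the smallest upper bound for the discrepancy, up to a constant, that depends only on these sums.
\item By $(iii)$, for $d\geq2$ the order of $\Delta(\alpha)$ is not determined by the sums $A_s$. We do not have a formula for it, up to constants, that covers every irregular $\alpha$.
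\end{enumerate}
\smallskip

Bounds for exponential sums often grow like a power of $r(h)$. In that case we obtain the following.

\begin{corollary}\label{power}
Let $a,\eta>0$, let $\mu,\nu,K$ be as in Theorem \ref{ineq}, and suppose that $|\ft\mu(h)-\ft\nu(h)|\leq\eta\,r(h)^a$ for all $h\neq0$. Then
\[
D(\mu,\nu)\ll_{a}K\,\eta^{1/(a+1)}\ell(\eta)^{d-1}.
\]
If $\eta\leq1$ and $\nu$ is Lebesgue measure, this order is attained.
\end{corollary}

Under the same hypothesis \eqref{ETK} yields only $\eta^{1/(ad+1)}$. We give two arithmetic consequences. Let $d\ST=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. For an elliptic curve $E_j/\mathbb{Q}$ with good reduction at $p$, write its Frobenius trace as $2\sqrt p\cos\theta_{j,p}$. For $u\in\mathbb{F}_p^\times$, write the Kloosterman sum $\sum_{v\neq0}e((uv+v^{-1})/p)$ as $2\sqrt p\cos\vartheta_p(u)$. All these angles are taken in $[0,\pi]$.

\begin{theorem}\label{satotate}
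The following hold uniformly in the intervals $J_j\subset[0,\pi]$.
\begin{enumerate}[$(i)$]
\item Let $E_1,E_2$ be elliptic curves over $\mathbb{Q}$ without complex multiplication and not isogenous over $\overline{\mathbb{Q}}$, and let $N$ be the product of their conductors. Assume that all the functions $L(s,\mathrm{Sym}^iE_1\otimes\mathrm{Sym}^jE_2)$ have the analytic continuation and functional equation, and satisfy the Riemann hypothesis, as stated in \cite[Conjecture 1.1]{BK}. Then for $x\geq3$,
\begin{multline*}
\#\{p\leq x:\ p\nmid N,\ \theta_{1,p}\in J_1,\ \theta_{2,p}\in J_2\}\\
=\ST(J_1)\ST(J_2)\Li(x)+O\big(x^{3/4}(\log x)^{1/2}(\log Nx)^{1/2}\big).
\end{multline*}
\item Let $p>d$ be prime and let $b_1,\dots,b_d\in\mathbb{F}_p$ be distinct. Among the $u\in\mathbb{F}_p$ with all $u+b_j\neq0$, the proportion for which $\vartheta_p(u+b_j)\in J_j$ for every $j$ is
\[
\prod_{j=1}^d\ST(J_j)+O\big(p^{-1/4}(\log p)^{d-1}\big).
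\]
\end{enumerate}
\end{theorem}

Under the hypotheses of $(i)$, Bucur and Kedlaya \cite[Theorem 4.1]{BK} obtained the error term $O(x^{5/6}(\log Nx)^{1/3})$. Our exponent $3/4$ equals the one they record, after Murty, for a single curve. Part $(ii)$ is unconditional, and for $d=1$ it is due to Niederreiter \cite{Ni}. For $d\geq2$, truncating to a cube of frequencies gives only $p^{-1/(2d+2)}$; see \cite{FLLX} for that method when $d=2$.

\section{Preliminaries}

We order $\N^d$ coordinatewise and write $\mathbf e=(1,\dots,1)$. Let $t(h)$ be the index of the block containing $h$, so that $t(h)\leq s$ exactly when $|h_j|<2^{s_j}$ for all $j$. We use repeatedly that
\begin{equation}\label{blocks}
\#\rho(s)=2^{|s|},\qquad 2^{|t(h)|-d}\leq r(h)\leq2^{|t(h)|},\qquad\sum_{s\geq t}2^{-|s|}=2^{d-|t|},
\end{equation}
and that for $n\geq0$,
\begin{equation}\label{count}
\#\{s:|s|=n\}\asymp(n+1)^{d-1},\qquad\sum_{|s|>n}2^{-|s|}\asymp(n+1)^{d-1}2^{-n}.
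\end{equation}
A set $\DD\subset\N^d$ is a \emph{down-set} if $t\leq s\in\DD$ implies $t\in\DD$. The union of the blocks indexed by a finite nonempty down-set is solid. In the other direction we have the following.

\begin{lemma}\label{solidlemma}
If $\Gamma$ is solid, then $\DD=\{s:\rho(s)\subset\Gamma\}$ is a finite down-set containing $0$, and
\[
T(\Gamma)\asymp\sum_{s\notin\DD}2^{-|s|}.
\]
\end{lemma}

\begin{proof}
If $\rho(s)\subset\Gamma$, then $(2^{s_j}-1)_j\in\Gamma$, so $\rho(t)\subset\Gamma$ for all $t\leq s$. By \eqref{blocks}, the sum of $r(h)^{-2}$ over $\rho(s)$ lies between $2^{-|s|}$ and $4^d2^{-|s|}$. This gives the upper bound for $T(\Gamma)$. If $s\notin\DD$, then some point of $\rho(s)$ is outside $\Gamma$, and hence so is all of $\rho(s+\mathbf e)$. This gives the lower bound.
\end{proof}

In particular, for $\Gamma_n=\bigcup_{|s|\leq n}\rho(s)$ and $n\geq1$ we have
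\begin{equation}\label{Gamman}
T(\Gamma_n)\asymp n^{d-1}2^{-n},\qquad\#\Gamma_n\asymp n^{d-1}2^n.
\end{equation}

The next lemma splits an arc into dyadic frequency pieces. Its point is that an entire tail of the series, taken in absolute value, lies below a single polynomial of \emph{lower} degree.

Fix an even smooth function $\varphi$ that equals $1$ on $[0,\frac12]$, is non-increasing on $[0,\infty)$, and vanishes on $[1,\infty)$. For $h\in\Z$ put $\lambda_0(h)=\varphi(h)$ and $\lambda_k(h)=\varphi(2^{-k}h)-\varphi(2^{1-k}h)$ for $k\geq1$. Then
\begin{equation}\label{lambda}
\lambda_k\geq0,\qquad\sum_{k\geq0}\lambda_k=1,\qquad\lambda_k(h)=0\quad\text{if }|h|\geq2^k.
\end{equation}

\begin{lemma}\label{arc}
Let $I\subset\T$ be an arc. For $k\in\N$ let $\psi_k$ be the trigonometric polynomial with $\ft\psi_k=\lambda_k\ft{\one_I}$. There are a function $\psi_\infty$ and trigonometric polynomials $G_0,G_1,\dots$ such that:
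\begin{enumerate}[$(i)$]
\item $\one_I=\sum_{0\leq k\leq\infty}\psi_k$ at every point;
\item $\sum_{m\leq k\leq\infty}|\psi_k|\leq G_m$ at every point, for every $m\in\N$;
\item $|\ft G_m(h)|\leq C2^{-m}$ with $C$ absolute, and $\ft G_m(h)=0$ if $|h|\geq2^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the endpoints of $I$ be $a\leq b\leq a+1$. The partial sums of $\sum_{k<\infty}\psi_k$ are convolutions of $\one_I$ with an even approximate identity, so they converge everywhere to the mean of the one-sided limits of $\one_I$. Define $\psi_\infty$ by $(i)$. It is supported on $\{a,b\}$ and $|\psi_\infty|\leq1$.

We have $\psi_0=b-a$, and $\psi_k(x)=w_k(x-a)-w_k(x-b)$ for $1\leq k<\infty$, where
\[
w_k(x)=\sum_{h\neq0}\frac{\lambda_k(h)}{2\pi ih}\,e(hx).
\]
By Poisson summation,
\[
w_k(x)=\sum_{n\in\Z}W(2^k(x+n)),\qquad W(y)=\int_\R\frac{\varphi(t)-\varphi(2t)}{2\pi it}\,e(ty)\,dt.
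\]
The numerator vanishes near $t=0$, so $W$ is a Schwartz function. It is also odd, and hence $|W(y)|\ll\min(|y|,|y|^{-2})$. Summing two geometric series gives
\begin{equation}\label{tail}
\sum_{k\geq m}|W(2^ky)|\ll(1+2^m|y|)^{-2}.
\end{equation}

Now let
\[
Z(y)=\frac{\sin^2\pi y}{\pi^2y^2}+\frac{\cos^2\pi y}{\pi^2(y-\frac12)^2}\ \geq\ \frac{4}{\pi^2(1+2|y|)^2}.
\]
Its Fourier transform is $\max(0,1-|t|)(1+e(-t/2))$. By Poisson summation again, the function
\[
g_m(x)=\sum_{n\in\Z}Z(2^{m-1}(x+n))
\]
has Fourier coefficients $2^{1-m}\ft Z(2^{1-m}h)$, which satisfy $(iii)$. By \eqref{tail},
\[
\sum_{k\geq\max(m,1)}|w_k|\ll g_m.
\]
Also $g_m(0)\geq1$ and $g_0\equiv4$, which takes care of $\psi_\infty$ and $\psi_0$. So we may take $G_m(x)=C'(g_m(x-a)+g_m(x-b))$ with a large absolute constant $C'$.
\end{proof}

\section{Proofs of the Upper Bounds}

\subsection{Proof of Theorem \ref{onesided}$(i)$}
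Let $B=I_1\times\dots\times I_d$. Apply Lemma \ref{arc} to each $I_j$, obtaining $\psi_{j,k}$ and $G_{j,m}$. For $s\in(\N\cup\{\infty\})^d$ and $m\in\N^d$ put
\[
\Psi_s(x)=\prod_{j=1}^d\psi_{j,s_j}(x_j),\qquad G_m(x)=\prod_{j=1}^dG_{j,m_j}(x_j).
\]
Then at every point,
\begin{equation}\label{product}
\one_B=\sum_s\Psi_s,\qquad\sum_{s\geq m}|\Psi_s|\leq G_m.
\end{equation}
Let $\DD$ be as in Lemma \ref{solidlemma}, and let $\MM$ be the set of minimal elements of $\N^d\setminus\DD$. Since $\DD$ is finite, so is $\MM$, and every $s\in(\N\cup\{\infty\})^d\setminus\DD$ satisfies $s\geq m$ for some $m\in\MM$. Define
\[
P^\pm=\sum_{s\in\DD}\Psi_s\pm\sum_{m\in\MM}G_m.
\]
By \eqref{product} we have $P^-\leq\one_B\leq P^+$.

\emph{Spectrum.} If $s\in\DD$ and $\ft\Psi_s(h)\neq0$, then $t(h)\leq s$ by \eqref{lambda}, so $t(h)\in\DD$. If $m\in\MM$ and $\ft G_m(h)\neq0$, then $t(h)_j\leq\max(m_j-1,0)$ for all $j$. Since $m\neq0$, this gives $t(h)\leq m$ and $t(h)\neq m$, so $t(h)\in\DD$ by the minimality of $m$. In both cases $h\in\Gamma$.

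\emph{Integral.} By Lemmas \ref{solidlemma} and \ref{arc},
\[
\int_{\T^d}(P^+-P^-)\,dx=2\sum_{m\in\MM}\ft G_m(0)\ll\sum_{m\in\MM}2^{-|m|}\ll T(\Gamma).
\]

\emph{Coefficients.} By \eqref{lambda} and \eqref{blocks},
\[
\sum_{s\in\DD}|\ft\Psi_s(h)|\leq|\ft{\one_B}(h)|\leq\frac1{r(h)},\qquad
\sum_{m\in\MM}|\ft G_m(h)|\ll\sum_{m\geq t(h)}2^{-|m|}\ll\frac1{r(h)}.
\]
This proves part $(i)$. \qed

\subsection{Proof of Theorem \ref{ineq}}
For a box $B$ and the polynomials just constructed,
\[
\mu(B)-\nu(B)\leq\int P^+d\mu-\int P^-d\nu=\int P^+\,d(\mu-\nu)+\int(P^+-P^-)\,d\nu.
\]
The first term on the right is $\ll\sum_{h\in\Gamma\setminus\{0\}}\alpha(h)/r(h)$, and the second is $\ll K\,T(\Gamma)$. Exchanging $P^+$ and $P^-$ bounds $\mu(B)-\nu(B)$ from below in the same way. This proves \eqref{solidineq}.

For \eqref{Uineq}, fix $n$ and consider the finite down-set
\[
\DD=\{s:\ |s|\leq n,\text{ and }A_t\leq1\text{ whenever }0\neq t\leq s\}.
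\]
Let $\Gamma=\bigcup_{s\in\DD}\rho(s)$. Since $A_s\leq 1$ for nonzero $s\in\DD$, \eqref{blocks} gives
\[
\sum_{h\in\Gamma\setminus\{0\}}\frac{\alpha(h)}{r(h)}\leq2^d\sum_{s\in\DD\setminus\{0\}}2^{-|s|}A_s\leq2^d\,U(\alpha).
\]
If $s\notin\DD$, then either $|s|>n$ or $s\geq t$ for some $t$ with $A_t>1$. Therefore
\[
T(\Gamma)\ll\sum_{|s|>n}2^{-|s|}+\sum_{t:\,A_t>1}2^{d-|t|}\ll(n+1)^{d-1}2^{-n}+U(\alpha).
\]
Insert both estimates in \eqref{solidineq}, note that $K\geq1$, and let $n\to\infty$. \qed

\subsection{The upper bounds in Theorem \ref{main} and Corollary \ref{power}}\label{upper}
For Theorem \ref{main}$(i)$, apply \eqref{solidineq} with $\Gamma=\Gamma_n$ and $n=\lfloor\log_2H\rfloor$. Every $h\in\Gamma_n$ has $r(h)\leq H$, so \eqref{hyp} follows from \eqref{Gamman}.

For Theorem \ref{main}$(ii)$, let $n\geq1$ be the least integer with $2^n\geq\ep^{-2/3}\ell(\ep)^{(d-1)/3}$. Then
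\begin{equation}\label{choice}
n\asymp\ell(\ep),\qquad n^{d-1}2^{-3n}\asymp\ep^2,\qquad n^{d-1}2^{-n}\asymp\ep^{2/3}\ell(\ep)^{2(d-1)/3}.
\end{equation}
If $F(\mu)\leq\ep$, then \eqref{solidineq}, \eqref{Gamman} and the Cauchy--Schwarz inequality give
\[
D(\mu)\ll n^{d-1}2^{-n}+\ep\,(n^{d-1}2^n)^{1/2}\ll n^{d-1}2^{-n},
\]
which is the required bound.

For Corollary \ref{power} we may assume $\eta\leq1$, since $D(\mu,\nu)\leq1$. Let $n\geq1$ be the least integer with $2^n\geq\eta^{-1/(a+1)}$. Then \eqref{solidineq} with $\Gamma=\Gamma_n$ gives
\[
D(\mu,\nu)\ll_aKn^{d-1}2^{-n}+\eta\sum_{k=1}^nk^{d-1}2^{ak}\ll_aKn^{d-1}2^{-n},
\]
and $n^{d-1}2^{-n}\asymp_a\eta^{1/(a+1)}\ell(\eta)^{d-1}$. \qed

\section{Explicit Measures of Large Discrepancy}

We use two constructions. The first works for every $\alpha$, but it limits the total size of the Fourier coefficients.

\begin{lemma}\label{flat}
Let $\beta$ be even, with $0\leq\beta\leq\alpha$ and $\sum_{h\neq0}\beta(h)\leq1$. Then
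\[
\Delta(\alpha)\gg\sum_{h\neq0}\frac{\beta(h)}{r(h)}.
\]
\end{lemma}

\begin{proof}
For $y\in[0,1]^d$ let $B_y=\prod_j[-y_j/2,y_j/2]$. The coefficients $\ft{\one_{B_y}}(h)$ are real and even in $h$. Hence
\[
1+\sum_{h\neq0}\beta(h)\sgn\big(\ft{\one_{B_y}}(h)\big)\,e(h\cdot x)
\]
is the density of a probability measure $\mu_y$ with $|\ft\mu_y(h)|\leq\alpha(h)$ for $h\neq0$. It satisfies
\[
\mu_y(B_y)-|B_y|=\sum_{h\neq0}\beta(h)\,|\ft{\one_{B_y}}(h)|.
\]
The $j$th factor of $|\ft{\one_{B_y}}(h)|$ has mean $2/(\pi^2|h_j|)$ over $y_j\in[0,1]$ if $h_j\neq0$, and mean $1/2$ otherwise. Averaging over $y$ proves the lemma.
\end{proof}

The second construction uses all the blocks at once. The density stays non-negative because the pieces coming from different blocks are concentrated in different places. For $s\neq0$ put
\[
v_s=\min\Big(1,\,2^{|s|}\min_{\rho(s)}\alpha\Big),\qquad V(\alpha)=\sum_{s\neq0}2^{-|s|}v_s.
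\]

\begin{lemma}\label{packets}
Let $B=[0,\frac12]^d$. There are absolutely continuous probability measures $\mu_\pm$ with $|\ft\mu_\pm(h)|\leq\alpha(h)$ for $h\neq0$ and
\[
\pm\big(\mu_\pm(B)-|B|\big)\gg V(\alpha).
\]
\end{lemma}

\begin{proof}
Let $u_0=1$ and $u_1(x)=\sin2\pi x$. For $k\geq2$ put $M=2^{k-2}$ and
\[
u_k(x)=\sin(6\pi Mx)\bigg(\frac{\sin\pi Mx}{M\sin\pi x}\bigg)^2=\sum_{|l|<M}\frac{M-|l|}{M^2}\sin\big(2\pi(3M+l)x\big).
\]
For all $k\geq0$ the spectrum of $u_k$ lies in $\rho(k)$, and $|\ft u_k|\leq2^{1-k}$. Write $\|x\|$ for the distance from $x$ to $\Z$. For $k\geq2$ we have $|u_k(x)|\leq\min(6\pi M\|x\|,(2M\|x\|)^{-2})$. Hence $\sum_k|u_k|\leq C_0$ everywhere, for an absolute constant $C_0\geq1$.

For $h\geq1$, the integral of $\sin2\pi hx$ over $[0,\frac12]$ is $1/(\pi h)$ if $h$ is odd and $0$ if $h$ is even. In the sum defining $u_k$, the odd frequencies have total weight $1$ if $M=1$. They have total weight $1/2$ if $M$ is even, because the Fej\'er kernel then vanishes at $x=\frac12$. It follows that
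\[
\int_0^{1/2}u_k(x)\,dx\geq\frac{2^{-k}}{2\pi}\qquad(k\geq0).
\]

Let $\mu_\pm$ have the density
\[
1\pm(2C_0)^{-d}\sum_{s\neq0}v_s\prod_{j=1}^du_{s_j}(x_j).
\]
The series converges absolutely and boundedly, so it may be integrated term by term. The density is non-negative and has mean $1$. For $h\in\rho(s)$ with $s\neq0$ we have $|\ft\mu_\pm(h)|\leq2^{-|s|}v_s\leq\alpha(h)$. Finally,
\[
\pm\big(\mu_\pm(B)-|B|\big)\geq(4\pi C_0)^{-d}\,V(\alpha).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
The bound $\Delta(\alpha)\ll U(\alpha)$ is \eqref{Uineq}.

\emph{Part $(i)$.} If $\alpha$ is $\kappa$-regular, then $\min(1,A_s)\leq\kappa v_s$, so $U(\alpha)\leq\kappa V(\alpha)$. If $\alpha$ is monotone, then $\max_{\rho(s)}\alpha\leq\min_{\rho(s+\mathbf e)}\alpha$. Hence $\min(1,A_s)\leq v_{s+\mathbf e}$, and
\begin{equation}\label{UV}
U(\alpha)\leq2^d\,V(\alpha).
\end{equation}
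In both cases Lemma \ref{packets} gives the lower bound.

\emph{Part $(ii)$.} Put $b_s=\min(1,A_s)$. Suppose that $0\leq c_s\leq b_s$ and $\sum_sc_s\leq1$. Scaling $\alpha$ on each block produces a function $\beta$ with block sums $c_s$, so Lemma \ref{flat} gives
\begin{equation}\label{cs}
\Delta(\alpha)\gg\sum_{s\neq0}2^{-|s|}c_s.
\end{equation}
If $\sum_sb_s\leq1$, take $c_s=b_s$ and we are done. Otherwise let $n\geq0$ be the largest integer with $\sum_{0<|s|\leq n}b_s\leq1$. Apply \eqref{cs} twice. The first time take $c_s=b_s$ for $|s|\leq n$. The second time take $c_s$ proportional to $b_s$ for $|s|\leq n+1$, with total sum $1$. All other $c_s$ are zero. We obtain
\[
\sum_{0<|s|\leq n}2^{-|s|}b_s\ll\Delta(\alpha)\qquad\text{and}\qquad2^{-n}\ll\Delta(\alpha).
\]
The function $\omega(t)=t\,\ell(t)^{d-1}$ satisfies $\omega(t)\ll\omega(t')$ whenever $t\ll t'$. By \eqref{count},
\[
U(\alpha)\ll\Delta(\alpha)+(n+1)^{d-1}2^{-n}\ll\Delta(\alpha)+\omega(2^{-n})\ll\omega(\Delta(\alpha)).
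\]

\emph{Part $(iii)$.} Let $\alpha$ be the indicator function of
\[
\Lambda=\{\pm(3^{k_1},\dots,3^{k_d}):\ k\in\N^d,\ |k|=n\}.
\]
Different $k$ give points in different blocks, and $r(h)=3^n$ on $\Lambda$. So $U(\alpha)\gg n^{d-1}3^{-n}$.

To bound $\Delta(\alpha)$ we test against a Riesz product, a device familiar in this subject from Hal\'asz \cite{Ha} and Temlyakov \cite{Te}. Let $\ft\mu$ be supported in $\Lambda\cup\{0\}$, let $B=\prod_j I_j$ be a box, and let $\sigma_1,\dots,\sigma_d$ be signs with product $\sigma$. Put $z_{j,k}=\sigma_j3^k\,\ft{\one_{I_j}}(3^k)$ and
\[
R(x)=\prod_{j=1}^d\prod_{k=0}^n\Big(1+z_{j,k}\,e(3^kx_j)+\overline{z_{j,k}}\,e(-3^kx_j)\Big).
\]
Since $|z_{j,k}|\leq1/\pi<1/2$, we have $R\geq0$. Balanced ternary expansions are unique, so $\ft R(0)=1$ and $\ft R(h)=\sigma3^n\,\ft{\one_B}(h)$ for $h\in\Lambda$. By Parseval's identity,
\[
0\leq\int R\,d\mu=1+\sigma3^n\big(\mu(B)-|B|\big).
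\]
Both values of $\sigma$ are allowed, so $D(\mu)\leq3^{-n}$. \qed

\subsection{Proof of Theorem \ref{onesided}$(ii)$}
We test $P$ against a positive measure that integrates it exactly. This is the linear programming duality applied to box minorants with cubical spectrum in \cite{CEGK}.

Let $\alpha$ be the indicator function of $\Z^d\setminus\Gamma$, which is monotone. By Lemma \ref{solidlemma} and \eqref{UV}, $V(\alpha)\gg T(\Gamma)$. The measures $\mu_\pm$ of Lemma \ref{packets} have no nonzero frequencies in $\Gamma$. So if $P\geq\one_B$ has spectrum in $\Gamma$, then
\[
\int P\,dx-|B|=\int P\,d\mu_+-|B|\geq\mu_+(B)-|B|\gg T(\Gamma).
\]
For minorants use $\mu_-$. \qed

\subsection{The lower bounds in Theorem \ref{main} and Corollary \ref{power}}
Given $\ep$, let $n$ be as in \eqref{choice}. Let $\alpha=c\,2^{-n}$ on the blocks with $|s|=n$ and $\alpha=0$ elsewhere, where $c\in(0,1]$ depends only on $d$. By \eqref{blocks}, \eqref{count} and \eqref{choice}, the measure $\mu_+$ of Lemma \ref{packets} satisfies
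\[
F(\mu_+)^2\ll c^2\,n^{d-1}\,2^n\cdot2^{-2n}\cdot2^{-2n}\ll c^2\ep^2.
\]
Thus $F(\mu_+)<\ep$ if $c$ is small enough. On the other hand, with $B=[0,\frac12]^d$,
\[
\mu_+(B)-|B|\gg V(\alpha)\gg c\,n^{d-1}2^{-n}\gg\ep^{2/3}\ell(\ep)^{2(d-1)/3}.
\]
Now let $\mu_N$ be the uniform measure on $N$ independent samples from $\mu_+$. Almost surely the samples are distinct, $\mu_N(B)\to\mu_+(B)$, and $\ft\mu_N(h)\to\ft\mu_+(h)$ for every $h$. Since $\sum_hr(h)^{-2}<\infty$, dominated convergence gives $F(\mu_N)\to F(\mu_+)$. So the same lower bound holds for finite sets, and the proof of Theorem \ref{main} is complete.

For Corollary \ref{power}, let $\alpha(h)=\eta\,r(h)^a$ and choose $n$ as in the last paragraph of Section \ref{upper}. For $|s|=n$ we have $v_s\geq\min(1,\eta\,2^n2^{a(n-d)})\geq2^{-ad}$. Hence $V(\alpha)\gg_an^{d-1}2^{-n}$, and Lemma \ref{packets} finishes the proof. \qed

\section{An Application to Joint Sato--Tate Laws}

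For $m\in\N^d$ and $\theta\in[0,\pi]^d$ let
\[
\chi_m(\theta)=\prod_{j=1}^d\frac{\sin((m_j+1)\theta_j)}{\sin\theta_j},\qquad\dim m=\prod_{j=1}^d(m_j+1).
\]
The $\chi_m$ are the irreducible characters of $\mathrm{SU}(2)^d$, and $\int\chi_m\,d\ST^{\otimes d}=0$ for $m\neq0$.

\begin{lemma}\label{stlemma}
Let $\theta^{(1)},\dots,\theta^{(Q)}\in[0,\pi]^d$ and $\eta>0$. Suppose that
\[
\bigg|\frac1Q\sum_{q=1}^Q\chi_m(\theta^{(q)})\bigg|\leq\eta\dim m
\]
for all $m\neq0$ with $\dim m\leq2^d/\eta$. Then for every product of intervals $J\subset[0,\pi]^d$,
\[
\frac1Q\#\{q:\theta^{(q)}\in J\}=\ST^{\otimes d}(J)+O\big(\eta^{1/2}\ell(\eta)^{d-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $(\pm\theta^{(q)}_j/2\pi)_j\in\T^d$, where $q$ and the $d$ signs are uniform and independent. Let $\nu$ have the density $\prod_j2\sin^2(2\pi x_j)$, which is at most $2^d$. Then $\ft\mu(h)$ is the mean of $\prod_j\cos(h_j\theta_j)$ over the given points, and $\ft\nu(h)$ is its mean under $\ST^{\otimes d}$.

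In one variable, $1=\chi_0$, $\cos\theta=\frac12\chi_1$, and $\cos k\theta=\frac12(\chi_k-\chi_{k-2})$ for $k\geq2$. So $\prod_j\cos(h_j\theta_j)$ is a combination of characters with $\dim m\leq2^dr(h)$. The absolute values of its coefficients sum to at most $1$, and the coefficient of $\chi_0$ is $\ft\nu(h)$. Therefore
\[
|\ft\mu(h)-\ft\nu(h)|\leq2^d\eta\,r(h)
\]
when $r(h)\leq1/\eta$. For larger $r(h)$ this is trivial, as the left side is at most $2$.

The set $\{x:(2\pi\|x_j\|)_j\in J\}$ is a disjoint union of at most $2^d$ boxes. Its measures under $\mu$ and $\nu$ are the two quantities to be compared. Corollary \ref{power} with $a=1$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{satotate}}]
For $(i)$ we use the estimate of Bucur and Kedlaya \cite[(2.4) and Section 4]{BK}, which follows Murty. Under the stated hypotheses, for all $m\in\N^2$,
\begin{equation}\label{BKest}
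\sum_{p\leq x,\ p\nmid N}\chi_m(\theta_{1,p},\theta_{2,p})=\one_{m=0}\Li(x)+O\big((\dim m)\,x^{1/2}\log(N(x+\dim m))\big).
\end{equation}
We may assume that $x$ is large and that $\log Nx\leq x^{1/2}(\log x)^{-3}$, since otherwise the error term in the theorem is $\gg x/\log x$. By \eqref{BKest} with $m=0$, the number of primes in the sum is
\[
Q=\Li(x)+O(x^{1/2}\log Nx)\asymp x/\log x.
\]
Let $\eta=Cx^{-1/2}(\log x)(\log Nx)$ with $C$ a large absolute constant. If $\dim m\leq4/\eta$, then $\dim m\leq x$, so \eqref{BKest} verifies the hypothesis of Lemma \ref{stlemma}. The count is therefore $\ST(J_1)\ST(J_2)\,Q$ with an error
\[
\ll Q\,\eta^{1/2}\log x\ll x^{3/4}(\log x)^{1/2}(\log Nx)^{1/2}.
\]
Replacing $Q$ by $\Li(x)$ introduces a smaller error.

For $(ii)$ we use the following consequence of the work of Deligne and Katz; see \cite[Lemma 2.1]{FMRS}. For all $m\neq0$,
\[
\bigg|\sum_{u}\chi_m\big(\vartheta_p(u+b_1),\dots,\vartheta_p(u+b_d)\big)\bigg|\ll(\dim m)\sqrt p,
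\]
where $u$ runs over the $p-d$ admissible residues. Lemma \ref{stlemma} then applies with $\eta\asymp p^{-1/2}$.
\end{proof}

\end{document}
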